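# Three-Point Characterization of Second-Order Sobolev Spaces on Non-Collapsed RCD Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a second-order version of Hajłasz's theorem on compact non-collapsed $\mathsf{RCD}(K,n)$ spaces without boundary. For $1<p<2$, a function has its Hessian in $L^p$ exactly when it satisfies a pointwise inequality on triples of points whose coefficients involve only distances. For $p\ge2$, we characterize $L^p$ Hessians, including Gigli's space $H^{2,2}$, by a maximal function of second differences. The main new tool is an estimate showing that *every* geodesic is straight to second order in suitable harmonic coordinates. Finally, we show that the four-point inequality proposed by Kurowski is too restrictive, already on an Alexandrov surface.

## 1. Introduction

By a theorem of Hajłasz [Ha], for $p>1$ a function $f\in L^p(\mathbb R^n)$ lies in $W^{1,p}$ exactly when some $g\in L^p$ satisfies
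$$|f(x)-f(y)|\le d(x,y)\,(g(x)+g(y))$$
outside a null set. The same holds on complete doubling spaces with a $1$-Poincaré inequality [HKST]. Kurowski [Ku] recently described $W^{k,p}$ on Euclidean extension domains by inequalities on $2^k$ points, and used them to define spaces $\mathcal M^{k,p}(X)$ on any metric measure space. On $\mathsf{RCD}$ spaces, Gigli [Gi] had already built a second-order calculus from Bochner's inequality. This raises the question of whether Gigli's Hessian can be detected by a pointwise inequality involving only distances.

We answer this question for non-collapsed spaces. Throughout, $(X,d,\mathfrak m)$ is a compact $\mathsf{RCD}(K,n)$ space with $n\ge2$, $\mathfrak m=\mathcal H^n$ and empty boundary. Examples are compact non-collapsed Ricci limits of closed manifolds and compact Alexandrov spaces without boundary. Their singular sets may be dense.

Let $H^{2,p}$ be the domain of the Laplacian in $L^p$, normed by $\|f\|_p+\|\Delta f\|_p$. For $1<p\le2$, this is also the completion of the test functions in the norm $\|f\|_p+\|\nabla f\|_p+\|\operatorname{Hess}f\|_p$ (Lemma 2.2). For $p=2$ it is Gigli's space. Put
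$$\Theta(x,y,z)=\big(2d(x,z)^2+2d(y,z)^2-d(x,y)^2\big)^{1/2},\qquad L(x,y,z)=d(x,z)+d(y,z).$$
In any metric space, $\Theta$ vanishes exactly when $z$ is a midpoint of $x$ and $y$. In $\mathbb R^n$ it equals $|x+y-2z|$.

Given $x$, almost every $y$ is joined to $x$ by a unique geodesic $\gamma^{x,y}\colon[0,1]\to X$. We define
$$S_rf(x)=\sup_{0<s\le r}\frac1{s^2\,\mathfrak m(B(x,s))}\int_{B(x,s)}\big|f(x)+f(y)-2f(\gamma^{x,y}_{1/2})\big|\,d\mathfrak m(y),$$
and we write $Sf=S_\infty f$ and $S_0f=\lim_{r\to0}S_rf$.

**Theorem 1.1.** *Let $1<p<2$ and $f\in L^p(X)$. The following conditions are equivalent.*

*(a) $f\in H^{2,p}$.*

*(b) There are a nonnegative $g\in L^p$ and a set $F$ of full measure such that*
$$\forall x,y,z\in F\qquad |f(x)+f(y)-2f(z)|\le(\Theta+L^2)\,\big(g(x)+g(y)+g(z)\big).$$

*(c) $f\in W^{1,p}$, and there are a nonnegative $g\in L^p$ and a set $F$ of full measure such that, whenever $x,y,z\in F$ and $z$ is a midpoint of $x$ and $y$,*
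$$|f(x)+f(y)-2f(z)|\le d(x,y)^2\,\big(g(x)+g(y)+g(z)\big).$$

*(d) $f\in W^{1,p}$ and $Sf\in L^p$.*

*Moreover, $\|f\|_{H^{2,p}}$ is comparable to $\|f\|_p+\|Sf\|_p$, and to $\|f\|_p+\inf\|g\|_p$ in either (b) or (c). The constants depend only on $p$, $n$, $K$, an upper bound for the diameter and a lower bound for the volume.*

Below, $\mathsf M$ denotes the Hardy–Littlewood maximal operator.

**Theorem 1.2.** *A function $f\in W^{1,2}(X)$ belongs to $H^{2,2}$ if and only if $Sf\in L^2$. In that case,*
$$C^{-1}|\operatorname{Hess}f|\le S_0f\le Sf\le C\,\mathsf M|\operatorname{Hess}f|\qquad\text{almost everywhere}.$$
*In particular, $\|Sf\|_p\simeq\|\operatorname{Hess}f\|_p$ for every $p\in[2,\infty]$.*

Condition (b) is Kurowski's inequality restricted to quadruples $(x,z,z,y)$. In Section 5 we show that this restriction is necessary, and that (a) does not imply (b) or (c) for any $p>2$. The boundary must be empty, as linear functions on a cube show. We do not decide whether (a) implies (b) for $p=2$, and we do not treat collapsed spaces.

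In $\mathbb R^n$, characterizations by higher differences are well known; see [BIK]. Other approaches on metric spaces use a prescribed family of polynomials [LLW], ball averages [AMV], or harmonic approximation [Hy]. On $\mathsf{RCD}$ spaces, the closest result is the second-order differentiation formula of Gigli and Tamanini [GT]. It holds along *almost every* geodesic, and it gives the upper bound in Theorem 1.2. The preprint [O1] reaches every geodesic, for Lipschitz functions whose Hessian has a bounded continuous upper bound. In Theorem 1.1 the Hessian is only integrable, and yet all geodesics with good endpoints and midpoint must be controlled, including those that cross the singular set.

We obtain this control in Theorem 3.1. Its proof combines a monotonicity formula, derived from a linearized Bianchi identity, with an energy comparison in a thin tube. Multiscale estimates for the Bochner measure of harmonic coordinates go back to [CJN]. They also drive the construction of bi-Lipschitz charts in [O2], which we do not use. The iterated covering in Proposition 3.3 and the quadratic correction in Lemma 4.1 follow ideas of Bruè, Mondino and Semola [BMS].

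Section 2 lists the results we quote. Section 3 contains the geometric estimates. Section 4 proves Theorems 1.1 and 1.2, and Section 5 compares them with the multipoint spaces.

## 2. Preliminaries

We may assume that $K\le0$. Let $D\ge\operatorname{diam}X$. We write
$$\|F\|_{p,B}=\Big(\mathfrak m(B)^{-1}\int_B|F|^p\,d\mathfrak m\Big)^{1/p}$$
for normalized norms. A ball is *small* if its radius is at most $\operatorname{diam}X/10$.

**(P1) First-order calculus** [Ra, HKST]. We have $\mathfrak m(B(x,r))\simeq r^n$ for $r\le4D$, and a $1$-Poincaré inequality holds. Hence
$$\|F-F(x)\|_{1,B(x,r)}\le C\sum_{j\ge0}2^{-j}r\,\|\nabla F\|_{1,B(x,2^{-j}r)},\tag{2.1}$$
where $F(x)$ is the limit of the means of $F$ at $x$. This limit exists when the sum is finite. For $p>1$, the space $W^{1,p}$ coincides with Hajłasz's space. If $|\nabla F|\le\lambda$ on an open set, then $F$ is locally $\lambda$-Lipschitz there [GV].

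**(P2) Second-order calculus** [Gi, Han, MN]. The tangent module has dimension $n$, and $\Delta=\operatorname{tr}\operatorname{Hess}$. There are cut-off functions for $B(x,r)\subset B(x,2r)$ with $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. For $F\in H^{2,2}$, we have $|\nabla|\nabla F||\le|\operatorname{Hess}F|$ and
$$\|\operatorname{Hess}F\|_{2,B(x,r)}\le C\|\Delta F\|_{2,B(x,2r)}+Cr^{-1}\|\nabla F\|_{2,B(x,2r)}\qquad(r\le4D).\tag{2.2}$$
A harmonic map $u$ into $\mathbb R^n$ has a *Gram matrix* $A_{ij}=\langle\nabla u_i,\nabla u_j\rangle$. It is locally in $W^{1,2}\cap L^\infty$, and
$$\nabla A_{ij}=\operatorname{Hess}u_i(\nabla u_j)+\operatorname{Hess}u_j(\nabla u_i).$$
The *Bochner measure* $\mu=\frac12\Delta A-KA\,\mathfrak m$ takes values in nonnegative matrices, and $\operatorname{tr}\mu\ge|\operatorname{Hess}u|^2\,\mathfrak m$.

**(P3) Elliptic estimates** [BM, Ji]. Let $B=B(x,r)$ be small. A harmonic function $h$ on $B$ satisfies $|h|+r|\nabla h|\le C\|h\|_{1,B}$ on $B(x,r/2)$. For some $2^*>2$, all $\zeta\in W^{1,2}_0(B)$ satisfy
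$$\|\zeta\|_{2^*,B}\le Cr\|\nabla\zeta\|_{2,B},\qquad\|\zeta\|_\infty\le Cr^2\|\Delta\zeta\|_\infty .$$
Splitting off the harmonic part of $F\in H^{2,2}$, we get
$$\|\nabla F\|_{2,B(x,r/2)}\le Cr^{-1}\|F\|_{1,B}+Cr\|\Delta F\|_{2,B}.\tag{2.3}$$

**(P4) Heat flow** [JLZ]. For $t\le4D^2$, the kernel of the heat semigroup $P_t$ satisfies
$$p_t+\sqrt t\,|\nabla p_t|+t|\Delta p_t|\le Ct^{-n/2}e^{-cd^2/t}.$$
In particular, if $d(x,y)\le\sqrt t$, then
$$|P_tF(y)|\le C\sum_{j\ge0}e^{-c4^j}\|F\|_{1,B(x,2^j\sqrt t)}.\tag{2.4}$$

**(P5) Geodesics** [GRS, GT]. For every $x$, every $r\le2D$ and every $t\in(0,1]$, the measure contraction property gives
$$\|y\mapsto F(\gamma^{x,y}_t)\|_{1,B(x,r)}\le C\|F\|_{1,B(x,tr)}.\tag{2.5}$$
If $\phi\in H^{2,2}$, then $|(\phi\circ\gamma)''|\le|\dot\gamma|^2\,|\operatorname{Hess}\phi|\circ\gamma$ along almost every geodesic of an optimal plan with bounded densities. Apply this to the curves $\gamma^{x,y}|_{[\varepsilon,1]}$, let $\varepsilon\to0$, and use (2.5). For Lipschitz $\phi\in H^{2,2}$ and every $x$, we obtain
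$$S_r\phi(x)\le C\sup_{s\le r}\|\operatorname{Hess}\phi\|_{1,B(x,s)}.\tag{2.6}$$

**(P6) Almost splitting** [BNS, Theorem 3.8]. There are $\delta_0>0$ and $J\in\mathbb N$ with the following property. Let $u$ be harmonic on $B=B(z,2^Js)$, with $\|A-I\|_{1,B}\le\delta_0$ and $|K|s^2\le\delta_0$. Then $u$ changes distances in $B(z,s)$ by at most $s/100$, and $u(B(z,s))$ is $s/100$-dense in $B(u(z),s)$.

**(P7) Quantitative stratification.** Call $B(x,r)$ *$\delta$-flat* if $r\le\delta$ and every ball $B=B(x',8s)$ with $x'\in B(x,2r)$ and $s\le r$ carries a harmonic map with $\|A-I\|_{1,B}\le\delta$. If $B(x,r)$ is $\delta$-flat, then so is $B(x',s)$ for $x'\in B(x,r)$ and $s\le r/2$. For $q<2$ and $s\le R\le4D$,
$$\mathfrak m^*\{x\in B(y,R): B(x,s)\text{ is not }\delta\text{-flat}\}\le C_{\delta,q}\,(s/R)^qR^n.\tag{2.7}$$
This is the volume bound of [ABS] for the quantitative stratum $\mathcal S^{n-2}_{\varepsilon,Cs}$, with $\varepsilon$ small. Indeed, outside that stratum some ball of radius at least $Cs$ is close to a ball in $\mathbb R^n$ or in a half-space. The half-space is excluded by [BNS, Theorem 1.2], since $X$ has no boundary. Bishop–Gromov comparison and volume rigidity [DG] make all smaller nearby balls almost Euclidean, and [BNS, Theorem 3.8] supplies the harmonic maps.

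The next two lemmas are standard in nature. The proof of the second follows the arguments for manifolds in [CD, CCT].

**Lemma 2.1.** *Let $B=B(z,s)$ be small. Let $F\in W^{1,2}(B)$ satisfy $|F|\le C$ and $|\Delta F|(B)\le\theta s^{n-2}$. Let $\bar F$ be the harmonic function with $F-\bar F\in W_0^{1,2}(B)$. Then, for a fixed $\alpha\in(0,\frac12)$,*
$$\|F-\bar F\|_{1,B}\le C\theta,\qquad\|F-\bar F\|_{2,B}\le C\theta^{1/2+\alpha}.$$
*If $\Delta F\ge-k\,\mathfrak m$ for a constant $k\ge0$, then $F\le\bar F+Cks^2$.*

*Proof.* The function $V=F-\bar F$ is bounded by the maximum principle. Every bounded $\zeta\in W^{1,2}_0(B)$ satisfies $|\int\langle\nabla V,\nabla\zeta\rangle\,d\mathfrak m|\le\theta s^{n-2}\|\zeta\|_\infty$. Taking $\zeta$ with $\Delta\zeta=\operatorname{sgn}V$ gives the first bound. Taking $\zeta=V$ gives $\|V\|_{2^*,B}\le C\theta^{1/2}$, and interpolation yields the second bound. For the last claim, compare $V$ with the solution of $\Delta\zeta=-k$. ∎

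**Lemma 2.2.** *If $1<p\le2$ and $f\in H^{2,p}$, then $\|\nabla f\|_p+\|\operatorname{Hess}P_tf\|_p\le C\|f\|_{H^{2,p}}$ for all $t>0$.*

*Proof.* The gradient bound follows from $\|\nabla P_s\|_{p\to p}\le C(1+s^{-1/2})$, which is a consequence of (P4).

The operator $T=\operatorname{Hess}(1-\Delta)^{-1}$ is bounded on $L^2$. By [DM, Theorem 1], it is of weak type $(1,1)$ provided that the kernel of $T(I-P_t)$ has uniformly bounded integrals over $\{x:d(x,y)\ge\sqrt t\}$. We may assume $t\le D^2$. We have
$$(1-\Delta)^{-1}(I-P_t)=\int_0^\infty k(s)P_s\,ds,$$
with $|k|\le1$ on $(0,t)$ and $|k(s)|\le Cte^{-s}$ for $s>t$. By (P4) and (2.2) on balls of radius comparable to $\sqrt s$,
$$\int_{d(x,y)\ge\sqrt t}|\operatorname{Hess}_xp_s(x,y)|\,d\mathfrak m(x)\le Cs^{-1}e^{-ct/s}\qquad(s\le D^2).$$
For larger $s$, this integral is bounded by a constant. Integrating against $|k|$ gives the required bound. By interpolation, $T$ is bounded on $L^p$. ∎

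### 2.1. Conventions and notation

- The constants $c,C>0$ depend only on the data listed in Theorem 1.1, and on the exponent $q$ once it is fixed.
- Repeated indices are summed.
- Matrix inequalities are inequalities of quadratic forms.
- Tensors are evaluated pointwise in a fixed measurable orthonormal frame.

## 3. Geometric Preludium

### 3.1. Straightness of geodesics

**Theorem 3.1.** *There are $\eta_0,c_0>0$ with the following property. Let $u$ be a harmonic map from a small ball $B(o,R)$ into $\mathbb R^n$. Suppose that, for some $\eta\in(0,\eta_0]$,*
$$\|A-I\|_{1,B(o,R)}\le\eta,\qquad R^{2-n}\operatorname{tr}\mu(B(o,R))\le\eta^2,\qquad|K|R^2\le\eta^2.$$
*Then, for all $x,y,z\in B(o,c_0R)$,*
$$|u(x)+u(y)-2u(z)|\le C\big(\Theta(x,y,z)+\eta R\big).$$

We rescale so that $R=1$. By (P1) and (P3), $|\nabla u|\le C$ on $B(o,1/2)$. The first step is to show that, at scale $\eta$, the matrix $A$ is constant up to an error $\eta^2$.

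**Lemma 3.2.** *Under these assumptions, for each $z\in B(o,1/4)$ there is a symmetric matrix $Q(z)$ such that:*

*(i) $|Q(z)-I|\le C\eta$, and $A\le Q(z)+C\eta^2I$ almost everywhere on $B(z,\eta)$;*

*(ii) for $\eta^2\le s\le1/16$,*
$$\|A-Q(z)\|_{1,B(z,s)}\le C\eta s+C\eta^2\big(1+\log^+(\eta/s)\big).$$

*Proof.* Let $s_j=2^{-j}$, $B_j=B(z,s_j)$ and $\theta_j=s_j^{2-n}\operatorname{tr}\mu(B_j)$. Let $N$ be the least integer with $s_N\le\eta^2$. We prove by induction that
$$\theta_j\le\varepsilon:=\Lambda\eta^2\qquad(3\le j\le N).\tag{3.1}$$
The constant $\Lambda\ge1$ is chosen below. After that, $\eta_0$ is taken so small that
$$N\varepsilon\le\min(\eta,\varepsilon^{1/2+\alpha}),\qquad N\varepsilon^{1+\alpha}\le\eta^2.$$
Until $\Lambda$ is fixed, no constant $C$ depends on it.

For large $\Lambda$, (3.1) is clear when $j\le J+6$. Assume it for $j\le k$, where $J+6\le k\le N$.

*Step 1: oscillation of $A$.* For $3\le j\le k$, let $\bar A_j$ be the harmonic replacement of $A$ on $B_j$, and put $Q_j=\bar A_j(z)$. By Lemma 2.1,
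$$\|\bar A_3-I\|_{1,B_3}\le C\eta,\qquad\|\bar A_{j+1}-\bar A_j\|_{1,B_{j+1}}\le C\varepsilon .$$
Apply (P3) to these harmonic functions and add up. We find $|Q_{j+1}-Q_j|\le C\varepsilon$ and $|Q_j-I|\le C\eta$. We also find $|\nabla\bar A_j|\le C(\eta+\varepsilon/s_j)$ on $B_{j+1}$. Since $\Delta A\ge-C\eta^2I\,\mathfrak m$, Lemma 2.1 now gives
$$\|A-Q_j\|_{1,B_{j+1}}\le C(\eta s_j+\varepsilon),\qquad A\le Q_j+C(\eta s_j+\varepsilon)I\ \text{ on }B_{j+1},\tag{3.2}$$
$$\|A-Q_k\|_{2,B_{j+1}}\le C(\eta s_j+\varepsilon^{1/2+\alpha}).\tag{3.3}$$

*Step 2: normalization.* Put $v=Q_k^{-1/2}(u-u(z))$. Denote its Gram matrix by $I+h$, its Hessians by $H_i$, and its Bochner measure by $\tilde\mu=Q_k^{-1/2}\mu Q_k^{-1/2}$.

By (3.2), $\|A-I\|_{1,B_j}\le C\eta$ for $3\le j\le k+1$. Hence (P6) shows that $|v|\ge\frac9{10}d(z,\cdot)$ on $B_{J+3}\setminus B_{k+1}$, and that $|v|\le\frac34s_k$ on $B_{k+1}$.

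Fix $s\in[s_k,s_{J+5}]$. Then $\{|v|\le s\}\cap B_{J+3}\subset B':=B(z,2s)$. By (3.1) and (3.3),
$$\|h\|_{2,B'}\le C(\eta s+\varepsilon^{1/2+\alpha})\le C\sqrt\varepsilon,\qquad s\|H\|_{2,B'}\le C\sqrt\varepsilon.\tag{3.4}$$
In the next two steps, integrals are over $B_{J+3}$, and functions on $\mathbb R^n$ are evaluated at $v$.

*Step 3: an approximate Bianchi identity.* Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,3/4]$ and to $0$ on $[1,\infty)$. Put $Y(\xi)=\chi(|\xi|/s)\,\xi$ and $Z=\Delta_0Y$, where $\Delta_0$ is the Euclidean Laplacian.

For smooth $\psi$, we have $\Delta(\psi\circ v)=\Delta_0\psi+h_{ij}\partial_i\partial_j\psi$. Testing the equation $2\tilde\mu=\Delta h-2K(I+h)\mathfrak m$ therefore gives
$$2\int\big(\partial_iY_j-\tfrac12\delta_{ij}\operatorname{div}Y\big)\,d\tilde\mu_{ij}=\int\big(h_{ij}-\tfrac12\delta_{ij}\operatorname{tr}h\big)\partial_iZ_j\,d\mathfrak m+O\Big(\int_{B'}(s^{-2}|h|^2+\eta^2)\,d\mathfrak m\Big).\tag{3.5}$$
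The product rule in (P2) yields
$$\langle\nabla h_{ij},\nabla v_i\rangle-\tfrac12\langle\nabla\operatorname{tr}h,\nabla v_j\rangle=H_j(\nabla v_i,\nabla v_i).$$
Because the tangent module has dimension $n$, the tensor $\nabla v_i\otimes\nabla v_i$ has the same eigenvalues as $I+h$. Since $\operatorname{tr}H_j=0$, the right-hand side is $O(|h||H|)$.

Multiply this identity by $Z_j$ and integrate by parts, using $\Delta v=0$. We find that the first integral on the right of (3.5) is
$$O\Big(\int_{B'}(s^{-2}|h|^2+s^{-1}|h||H|)\,d\mathfrak m\Big).$$
By (3.4), the left-hand side of (3.5) is therefore at most $Cs^{n-2}\sqrt\varepsilon\,(\eta s+\varepsilon^{1/2+\alpha})$ in absolute value.

*Step 4: monotonicity.* We now compute as for stationary varifolds. Let $\vartheta(s)=s^{2-n}\int\chi(|v|/s)\,d\operatorname{tr}\tilde\mu$. With $t=|v|/s$ and $\hat v=v/|v|$, the left-hand side of (3.5) equals
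$$s^{n-1}\vartheta'(s)+2\int t\chi'(t)\,\hat v_i\hat v_j\,d\tilde\mu_{ij}.$$
The last term is nonpositive, because $\tilde\mu\ge0$. Thus
$$s\vartheta'(s)\ge-C\sqrt\varepsilon\,(\eta s+\varepsilon^{1/2+\alpha}).$$
Integrating against $ds/s$ from $s_k$ to $s_{J+5}$, we obtain
$$\theta_{k+1}\le C\vartheta(s_k)\le C\big(\eta^2+\sqrt\varepsilon\,\eta+N\varepsilon^{1+\alpha}\big)\le C(1+\sqrt\Lambda)\,\eta^2.$$
For large $\Lambda$ this is at most $\varepsilon$, which proves (3.1).

Finally, set $Q(z)=Q_j$, where $s_{j+2}<\eta\le s_{j+1}$. Both claims follow from (3.2) and the bound $|Q_i-Q_j|\le C\eta^2|i-j|$. For $s>\eta$ we also use $\eta\log(s/\eta)\le s$. ∎

*Proof of Theorem 3.1.* Let $c_1=2^{-J-7}$ and $U=B(o,c_1)$. By Lemma 3.2, (P6) applies at all centers in $U$ and all scales in $[\eta^2,4c_1]$. Together with Lemma 3.2(ii), this shows that for $a,a'\in U$,
$$d(a,a')\le2|u(a)-u(a')|+\eta^2,\qquad|Q(a)-Q(a')|\le C\eta\,(d(a,a')+\eta).\tag{3.6}$$
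Apply the density statement of (P6) successively at the scales $50^{-i}c_1/4$. It follows that each point of $B(u(o),c_1/4)$ is at distance less than $\eta^2$ from $u(B(o,c_1/2))$.

Take $c_0\le c_1/4$ so small that $u(B(o,c_0))\subset B(u(o),c_1/4)$. Put $e=u(y)-u(x)$ and $\ell(t)=u(x)+te$. Choose points $z_t\in B(o,c_1/2)$, piecewise constant in $t\in[0,1]$, with $|u(z_t)-\ell(t)|<\eta^2$. Define
$$G_t=Q(z_t)^{-1},\qquad E=\int_0^1e\cdot G_te\,dt .$$

*Step 1: we have $d(x,y)^2\le E+C\eta^2$.* We move a probability measure along $\ell$, through a tube of width
$$\rho(t)=\eta^2+\eta\min(t,1-t).$$
Let $\chi\colon\mathbb R^n\to[0,1]$ be smooth and radial, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Put $\xi=(u-\ell(t))/\rho(t)$, and let $\nu_t$ be the probability measure proportional to $\chi(\xi)\,\mathfrak m|_U$.

By (3.6), $\nu_t$ is supported in $B_t=B(z_t,10\rho)\Subset U$. Since $u$ is Lipschitz, the total mass of $\chi(\xi)\,\mathfrak m|_U$ is at least $c\rho^n$. By Lemma 3.2, the function $\beta(t)=\|A-Q(z_t)\|_{1,B_t}$ satisfies
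$$\beta\le C\eta,\qquad\int_0^1\beta\,dt\le C\eta^2.$$

Let $V=e+\dot\rho\,\xi$, and consider the vector field $W=(G_tV)_i\nabla u_i$. We have $\partial_t[\chi(\xi)]=-\rho^{-1}\nabla\chi\cdot V$. Since $u$ is harmonic,
$$\operatorname{div}(\chi(\xi)W)=\rho^{-1}\nabla\chi\cdot AG_tV+\dot\rho\rho^{-1}\chi\operatorname{tr}(AG_t).$$
Consequently,
$$\partial_t[\chi(\xi)]+\operatorname{div}(\chi(\xi)W)=n\dot\rho\rho^{-1}\chi(\xi)+O\big(\rho^{-1}|A-Q(z_t)|\,\mathbf 1_{B_t}\big).$$
Let $\Phi(t)=\int d(x,\cdot)\,d\nu_t$. Test the last identity with $d(x,\cdot)-\Phi(t)$. This function is $1$-Lipschitz, is $O(\rho)$ on $B_t$, and has $\nu_t$-mean zero. We get
$$\dot\Phi\le\int|W|\,d\nu_t+C\beta.\tag{3.7}$$

Since $\chi$ is radial, $\chi(\xi)\xi=\nabla\psi(\xi)$ for a compactly supported $\psi$. Harmonicity gives $\int_UA\nabla\psi(\xi)\,d\mathfrak m=0$, and so
$$\Big|\int\xi\,d\nu_t\Big|\le C\|A-I\|_{1,B_t}\le C\eta.$$
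As $|\dot\rho|\le\eta$, it follows that
$$\int|W|^2\,d\nu_t\le\int V\cdot G_tV\,d\nu_t+C\beta\le e\cdot G_te+C\eta^2+C\beta.$$
By (3.6), $\Phi(0)\le C\eta^2$ and $\Phi(1)\ge d(x,y)-C\eta^2$. Integrating (3.7) gives $d(x,y)\le(E+C\eta^2)^{1/2}+C\eta^2$, which proves the claim.

*Step 2: energy of a broken geodesic.* Let $\gamma$ follow a geodesic from $x$ to $z$ on $[0,\frac12]$ and a geodesic from $z$ to $y$ on $[\frac12,1]$, each at constant speed. Then
$$\int_0^1|\dot\gamma|^2\,dt=d(x,y)^2+\Theta^2.$$
Write $u\circ\gamma=\ell+\sigma$, so that $\sigma(0)=\sigma(1)=0$.

Lemma 3.2(i) and (P1) bound the Lipschitz constant of every linear combination of the $u_i$ near *each* point of $\gamma$. By duality, for almost every $t$,
$$(e+\dot\sigma)\cdot Q(\gamma_t)^{-1}(e+\dot\sigma)\le|\dot\gamma|^2+C\eta^2.$$
By (3.6), $|Q(\gamma_t)^{-1}-G_t|\le C\eta(|\sigma|+\eta)$. Hence
$$\int_0^1(e+\dot\sigma)\cdot G_t(e+\dot\sigma)\,dt\le d(x,y)^2+\Theta^2+C\eta^2+C\eta\|\dot\sigma\|_2.$$
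Since $\int\dot\sigma\,dt=0$ and $|G_t-I|\le C\eta$, the left-hand side is at least
$$E-C\eta\|\dot\sigma\|_2+\tfrac12\|\dot\sigma\|_2^2.$$
Step 1 now gives $\|\dot\sigma\|_2\le C(\Theta+\eta)$. The theorem follows, because $u(x)+u(y)-2u(z)=-2\sigma(\frac12)$. ∎

### 3.2. A curvature majorant

**Proposition 3.3.** *Let $1<q<2$. There is a measurable function $\kappa\ge1$ such that, for all $y\in X$ and $R,\lambda>0$,*
$$\mathfrak m\big(\{\kappa>\lambda\}\cap B(y,R)\big)\le C(\lambda R)^{-q}R^n.\tag{3.8}$$
*Moreover, for almost every $z$, the ball $B(z,1/\kappa(z))$ is small and carries a harmonic map $u^z$ such that:*

*(i) $u^z(z)=0$, $|\nabla u^z|\le C$, and the means of its Gram matrix at $z$ tend to $I$;*

*(ii) $\|\operatorname{Hess}u^z\|_{2,B(z,s)}\le C\kappa(z)$ for $s\le1/\kappa(z)$;*

*(iii) for all $x,y$ with $L=L(x,y,z)\le c/\kappa(z)$,*
$$|u^z(x)+u^z(y)|\le C\big(\Theta(x,y,z)+\kappa(z)L^2\big).$$

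*Each $u^z$ is an affine image of a member of one countable family of harmonic maps.*

*Proof.* *Step 1: one flat ball.* Let $B(x_0,r)$ be $\delta$-flat, and let $u$ be the corresponding harmonic map on $B(x_0,8r)$. Testing $\mu$ with a cut-off function gives $\operatorname{tr}\mu(B(x_0,2r))\le C\delta r^{n-2}$.

Call $x\in B(x_0,r)$ *bad* if, for some $s\le r$,
$$\operatorname{tr}\mu(B(x,s))>\sqrt\delta\,s^{n-q}r^{q-2}.$$
For small $\delta$, this forces $s\le r/10$. By the Vitali lemma, the bad points are then covered by $\delta$-flat balls whose radii satisfy
$$\sum r_i^{n-q}\le C\sqrt\delta\,r^{n-q}\le\tfrac12r^{n-q}.$$
At any other point, $s\|\nabla A\|_{1,B(x,s)}\le C\delta^{1/4}(s/r)^{1-q/2}$ for $s\le r$. By (2.1), the means of $A$ at $x$ converge to a matrix $A(x)$ with $|A(x)-I|\le\frac12$, provided $\delta$ is small. We fix such a $\delta$.

Let $E_u$ be the set of these remaining points. Define
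$$\kappa_u(x)=\frac1r+\sup_{s\le r}\big(s^{-n}\operatorname{tr}\mu(B(x,s))\big)^{1/2}\qquad(x\in E_u),$$
and put $\kappa_u=\infty$ elsewhere. The weak-type maximal inequality gives
$$\mathfrak m(E_u\cap\{\kappa_u>\lambda\})\le Cr^n\min\big(1,(\lambda r)^{-2}\big)\le C\lambda^{-q}r^{n-q}.\tag{3.9}$$

*Step 2: covering.* Fix $B(y,R)$ with $R\le2D$, and fix $q'\in(q,2)$. Consider the points of $B(y,R)$ for which $j\ge0$ is the least index such that $B(x,2^{-j}R)$ is $\delta$-flat. Choose a maximal $2^{-j}R$-separated subset of them.

For $j\ge2$, no point $x'$ within $2^{-j}R$ of this subset has a $\delta$-flat ball $B(x',2^{2-j}R)$. By (2.7), the subset therefore has at most $C2^{j(n-q')}$ elements. The same bound is trivial for $j\le1$. Thus almost all of $B(y,R)$ is covered by $\delta$-flat balls with $\sum r^{n-q}\le CR^{n-q}$.

Apply Step 1 to each of these balls, then to the balls covering their bad points, and so on. This covers almost all of $B(y,R)$ by sets $E_u$, still with $\sum r^{n-q}\le CR^{n-q}$.

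*Step 3: conclusion.* Do this for all rational $R\le 2D$ and all $y$ in a countable dense set. Put $\kappa=2\inf_u\kappa_u$, over all the maps obtained. Summing (3.9) gives (3.8).

For almost every $z$, choose $u$ with $\kappa_u(z)\le\kappa(z)<\infty$, and set $u^z=A(z)^{-1/2}(u-u(z))$. Then (i) holds. For $s\le1/\kappa(z)$, the Bochner measure of $u^z$ on $B(z,s)$ has trace at most $C\kappa(z)^2s^n$. This gives (ii).

By (2.1), the Gram matrix of $u^z$ is within $C\kappa(z)s$ of $I$ in $\|\cdot\|_{1,B(z,s)}$. Theorem 3.1, applied on $B(z,2L/c_0)$ with $\eta=C\kappa(z)L$, proves (iii). ∎

The following is an inequality of Fefferman–Phong type [Fe].

**Lemma 3.4.** *If $1<p<q$ and $\psi\in W^{1,p}$, then $\|\kappa\psi\|_p\le C(\|\psi\|_p+\|\nabla\psi\|_p)$.*

*Proof.* For $i\in\mathbb Z$, put $T_iF(x)=\|F\|_{1,B(x,2^i/\kappa(x))}$ if $2^i/\kappa(x)\le4D$, and $T_iF(x)=0$ otherwise. By (2.1),
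$$\kappa|\psi|\le C\kappa\|\psi\|_1+C\sum_{i\in\mathbb Z}2^i\,T_i|\nabla\psi|.$$
By (3.8), $\kappa\in L^p$. For $i\le0$, we use $T_i\le\mathsf M$.

For $i>0$, apply the Vitali lemma to the balls $B(x,2^i/\kappa(x))$ with $T_iF(x)>\lambda$. We get disjoint balls $B(x_j,R_j)$ such that each such $x$ lies in some $B(x_j,5R_j)$ and satisfies $\kappa(x)\ge2^{i-1}/R_j$. By (3.8),
$$\mathfrak m\{T_iF>\lambda\}\le C2^{-iq}\sum_jR_j^n\le C2^{-iq}\|F\|_1/\lambda .$$
Interpolating with the trivial $L^\infty$ bound gives $\|T_i\|_{p\to p}\le C2^{-iq/p}$. The series converges because $q>p$. ∎

## 4. The Main Results

Fix $1<p<2$, and let $\kappa$ correspond to $q=1+p/2$. For $f\in W^{1,p}$, write $w=|\nabla f|$.

### 4.1. Taylor expansions

The following functions play the role of first-order Taylor polynomials.

**Lemma 4.1.** *Let $f\in W^{1,p}$. For almost every $z$ there is a Lipschitz function $\phi_z\in H^{2,2}$ with $\phi_z(z)=0$ and the following properties.*

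*(i) $\|\nabla f-\nabla\phi_z\|_{1,B(z,r)}\to0$ as $r\to0$.*

*(ii) $|\Delta\phi_z|\le C\kappa(z)w(z)$.*

*(iii) The quantity $\omega(z,r)=\sup_{s\le r}\|\operatorname{Hess}\phi_z\|_{2,B(z,s)}$ is at most $C\kappa(z)w(z)$, and it tends to $0$ as $r\to0$.*

*(iv) For all $x,y\in X$,*
$$|\phi_z(x)+\phi_z(y)|\le Cw(z)\big(\Theta(x,y,z)+\kappa(z)L(x,y,z)^2\big).$$

*Proof.* For each map $u$ in the countable family of Proposition 3.3, and for rational coefficients $a_i,b_{ij}$, consider the functions
$$|\nabla f-a_i\nabla u_i|,\qquad|a_i\operatorname{Hess}u_i-b_{ij}\,du_i\otimes du_j|^2.$$
Let $z$ be a Lebesgue point of all of them and of the Gram matrices. By continuity in the coefficients, their means at $z$ converge to their values at $z$ for all real coefficients.

Write $u=u^z$ and $\kappa=\kappa(z)$. The vectors $\nabla u_i(z)$ form an orthonormal basis. Hence we can choose $a$ and a symmetric $b$ so that both functions above vanish at $z$. Then $|a|=w(z)$, and $|b|\le C\kappa w(z)$ by Proposition 3.3(ii). Define
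$$\phi_z=\zeta\cdot\big(a_iu_i-\tfrac12b_{ij}u_iu_j\big),$$
where $\zeta$ is a cut-off function for $B(z,\frac1{4\kappa})\subset B(z,\frac1{2\kappa})$.

Since $|u|\le Cd(z,\cdot)$, we obtain (i), (ii) and $|\nabla\phi_z|\le Cw(z)$. Where $\zeta=1$,
$$\operatorname{Hess}\phi_z=\big(a_i\operatorname{Hess}u_i-b_{ij}\,du_i\otimes du_j\big)-b_{ij}u_i\operatorname{Hess}u_j.$$
This proves (iii) for radii up to $1/(4\kappa)$. For larger radii, use (2.2).

If $L\le c/\kappa$, then (iv) follows from Proposition 3.3(iii). Otherwise, its left-hand side is at most $Cw(z)L\le Cw(z)\kappa L^2$. ∎

Put $e(z,r)=S_rf(z)+\omega(z,r)$. For almost every $z$,
$$e(z,r)\le Sf(z)+C\kappa(z)w(z),\qquad\lim_{r\to0}e(z,r)=S_0f(z).\tag{4.1}$$

**Lemma 4.2.** *Let $f\in W^{1,p}$. For almost every $z$, the function $F_z=f-f(z)-\phi_z$ satisfies*
$$\|F_z\|_{1,B(z,r)}\le Cr^2e(z,r)\qquad\text{for all }r>0.$$

*Proof.* We may assume that $r\le2D$ and that $z$ is a Lebesgue point of $f$. By (2.6), $S_rF_z(z)\le Ce(z,r)$.

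For $y\in B(z,r)$, let $y_k=\gamma^{z,y}_{2^{-k}}$. Then $y_{k+1}$ is the midpoint of $z$ and $y_k$, and $F_z(z)=0$. By (2.5), the mean over $y$ of
$$\big|2^kF_z(y_k)-2^{k+1}F_z(y_{k+1})\big|$$
is at most $C2^{-k}r^2e(z,r)$.

The mean of $2^k|F_z(y_k)|$ is at most $C2^k\|F_z\|_{1,B(z,2^{-k}r)}$. This tends to $0$ by (2.1) and Lemma 4.1(i). Summing over $k\ge0$ finishes the proof. ∎

### 4.2. From second differences to the Laplacian

**Proposition 4.3.** *Let $f\in W^{1,p}$ and $Sf\in L^p$. Then $w\in W^{1,p}$, $f\in H^{2,p}$, and*
$$|\nabla w|+|\Delta f|\le CS_0f\qquad\text{almost everywhere}.$$

*Proof.* *Step 1: a two-point estimate for $w$.* Let $x,y$ be Lebesgue points of $w$ at which Lemmas 4.1 and 4.2 hold. Put $r=d(x,y)$, and suppose that $B(x,2r)$ is small. Set $E=e(x,3r)+e(y,3r)$.

The function $\Psi=F_y-F_x$ differs from $\phi_x-\phi_y$ by a constant. Hence
$$\|\Psi\|_{1,B(x,2r)}\le Cr^2E,\qquad\|\Delta\Psi\|_{2,B(x,2r)}\le CE.$$
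By (2.3), $\|\nabla\phi_x-\nabla\phi_y\|_{1,B(x,r)}\le CrE$.

Apply (2.1) to $|\nabla\phi_x|$ at $x$, and to $|\nabla\phi_y|$ at $y$. Their means over $B(x,r)$ are within $CrE$ of $w(x)$ and $w(y)$, respectively. Therefore
$$|w(x)-w(y)|\le Cr\,\big(e(x,3r)+e(y,3r)\big).\tag{4.2}$$

*Step 2: truncation.* We do not know yet that $\kappa w\in L^p$, so we consider $w_\lambda=\min(w,\lambda)$. To estimate $|w_\lambda(x)-w_\lambda(y)|$, we may suppose that $w(x)\le w(y)$ and $w(x)<\lambda$.

If $r\kappa(y)\ge c$, then this difference is at most $\lambda\le Cr\lambda\kappa(y)$. If $r\kappa(y)<c$ with $c$ small, insert (4.1) into (4.2) and write $w(y)=w(x)+(w(y)-w(x))$. The term containing $r\kappa(y)(w(y)-w(x))$ is absorbed by the left-hand side. In both cases,
$$|w_\lambda(x)-w_\lambda(y)|\le Cr\big((Sf+\lambda\kappa)(x)+(Sf+\lambda\kappa)(y)\big).$$
Thus $w_\lambda\in W^{1,p}$.

By (4.2), $w_\lambda$ is $Ct$-Lipschitz on every subset of $\{e(\cdot,1/j)\le t\}$ of sufficiently small diameter. Lipschitz extension and the locality of the gradient give $|\nabla w_\lambda|\le Ct$ almost everywhere on this set. Let $j\in\mathbb N$ and $t\in\mathbb Q_+$ vary. By (4.1), $|\nabla w_\lambda|\le CS_0f$, with $C$ independent of $\lambda$.

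Letting $\lambda\to\infty$, we obtain $w\in W^{1,p}$ and $|\nabla w|\le CS_0f$. Lemma 3.4 now gives
$$\|\kappa w\|_p\le C(\|w\|_p+\|Sf\|_p).\tag{4.3}$$

*Step 3: the Laplacian.* For almost every $z$,
$$P_tf(z)-f(z)=P_tF_z(z)+\int_0^tP_s\Delta\phi_z(z)\,ds.$$
By (2.4) and Lemma 4.2, for $t\le D^2$,
$$t^{-1}|P_tf(z)-f(z)|\le C\sum_{j\ge0}4^je^{-c4^j}e(z,2^j\sqrt t).$$
The right-hand side is at most $C(Sf+\kappa w)(z)$, which is in $L^p$ by (4.3). Since $L^p$ is reflexive, $f$ belongs to the domain of the generator of $P_t$.

Finally, let $t\to0$ along a sequence for which the difference quotients converge almost everywhere. By (4.1) and dominated convergence in $j$, we get $|\Delta f|\le CS_0f$. ∎

### 4.3. The characterizations

*Proof of Theorem 1.1.* **(a)⇒(d).** By Lemma 2.2, $f\in W^{1,p}$. The functions $P_tf$ are Lipschitz and belong to $H^{2,2}$. By (2.6), the maximal theorem and Lemma 2.2,
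$$\|SP_tf\|_p\le C\|f\|_{H^{2,p}}.$$
Choose $t_i\to0$ with $P_{t_i}f\to f$ almost everywhere. Fatou's lemma and (2.5) give $Sf\le\liminf_iSP_{t_i}f$ almost everywhere. Hence $\|Sf\|_p\le C\|f\|_{H^{2,p}}$.

**(d)⇒(a).** This is Proposition 4.3, which also gives $\|\Delta f\|_p\le C\|Sf\|_p$.

**(a)⇒(b).** By (2.4), almost every $y$ satisfies
$$|P_tf(y)-f(y)|\le Ct\,\mathsf M(\Delta f)(y)\qquad\text{for all }t\le4D^2.$$
Let $F$ be the set of such points at which Lemmas 4.1 and 4.2 also hold. Take $x,y,z\in F$ with $L>0$, and put $t=L^2$.

By Lemma 4.1(ii),
$$|F_z(y)-P_tF_z(y)|\le CL^2\big(\mathsf M(\Delta f)(y)+\kappa(z)w(z)\big).$$
By (2.4), Lemma 4.2 and (4.1),
$$|P_tF_z(y)|\le CL^2\big(Sf(z)+\kappa(z)w(z)\big).$$
The same two bounds hold at $x$. Since
$$f(x)+f(y)-2f(z)=F_z(x)+F_z(y)+\phi_z(x)+\phi_z(y),$$
Lemma 4.1(iv) proves (b) with
$$g=C\big(\mathsf M(\Delta f)+Sf+\kappa w\big).$$
By (4.3) and the first implication, $\|g\|_p\le C\|f\|_{H^{2,p}}$.

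**(b)⇒(c).** Taking $z=x$ gives $|f(x)-f(y)|\le(1+D)\,d(x,y)\,(2g(x)+g(y))$, so $f\in W^{1,p}$. At a midpoint, $\Theta=0$ and $L=d(x,y)$.

**(c)⇒(d).** Let $x\in F$. By (2.5), for almost every $y$ both $y$ and $\gamma^{x,y}_{1/2}$ lie in $F$. Averaging the inequality in (c) and using (2.5) again gives $Sf\le C\,\mathsf Mg$ almost everywhere.

The comparison of norms follows from the estimates in these five implications. ∎

*Proof of Theorem 1.2.* Let $f\in H^{2,2}$. Choose $t_i\to0$ such that $P_{t_i}f\to f$ and $\mathsf M|\operatorname{Hess}(P_{t_i}f-f)|\to0$ almost everywhere. Then (2.6) and Fatou's lemma give $Sf\le C\,\mathsf M|\operatorname{Hess}f|$. In particular, $Sf\in L^2$.

Conversely, let $f\in W^{1,2}$ and $Sf\in L^2$. Proposition 4.3 with $p=3/2$ shows that $f\in H^{2,3/2}$ and $|\Delta f|\le CS_0f\in L^2$. Hence $f\in H^{2,2}$.

It remains to bound the Hessian. Apply (2.2) and (2.3) to $F_z$. By Lemma 4.2, for small $r$,
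$$\|\operatorname{Hess}f\|_{2,B(z,r/4)}\le Ce(z,r)+C\|\Delta f\|_{2,B(z,r)}.$$
Letting $r\to0$ at Lebesgue points, we obtain $|\operatorname{Hess}f|\le C(S_0f+|\Delta f|)\le CS_0f$. ∎

## 5. Multipoint Spaces on Singular Surfaces

Write $d_{ij}=d(x_i,x_j)$ for a quadruple $(x_0,x_1,x_2,x_3)$, and put
$$\Sigma=d_{01}^2+d_{02}^2+d_{13}^2+d_{23}^2-d_{03}^2-d_{12}^2.$$
By the definition in [Ku], a function $f\in L^p$ belongs to $\mathcal M^{2,p}$ if some $G\in L^p$ satisfies
$$|f(x_0)-f(x_1)-f(x_2)+f(x_3)|\le\Big(\sqrt{|\Sigma|}+(d_{01}+d_{23})(d_{02}+d_{13})\Big)\sum_iG(x_i)\tag{5.1}$$
for all quadruples in a set of full measure. For the quadruple $(x,z,z,y)$, the coefficient equals $\Theta+L^2$. Theorem 1.1 therefore gives $\mathcal M^{2,p}\subset H^{2,p}$ for $1<p<2$. The inclusion can be strict.

**Proposition 5.1.** *There is a compact Alexandrov surface $X$ of nonnegative curvature, without boundary, such that:*

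*(i) some function with bounded Laplacian belongs to no $\mathcal M^{2,p}(X)$, $1<p<\infty$;*

*(ii) for every $p>2$, some function with bounded Laplacian violates condition (c) of Theorem 1.1.*

*Proof.* Let $\ell_j=c/(j\log^2(j+1))$ with $c$ small. Take points $v_1,v_2,\dots$ in order on the unit circle, with arc length $\ell_j$ between $v_j$ and $v_{j+1}$. Obtain a convex domain $\Omega$ from the unit disc by cutting along the chords $[v_j,v_{j+1}]$. Let $X$ be the double of $\overline\Omega$. It is a non-collapsed $\mathsf{RCD}(0,2)$ space without boundary [Pe].

For $j\ge2$, the ball $B(v_j,\ell_j/2)$ is a flat cone of total angle $2\beta_j$, where $\beta_j<\pi$ and $\beta_j\to\pi$. We use polar coordinates $(r,\varphi)$ there. The annuli $\mathcal A_j=\{\ell_j/20<r<\ell_j/10\}$ are pairwise disjoint.

(i) Let $T\in W^{1,2}_0(\Omega)$ solve $\Delta T=-1$, and let $f$ be its odd extension to $X$. Then $|\Delta f|=1$, so $f$ is Lipschitz.

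Consecutive $\ell_j$ are comparable. Hence each point $P$ removed from the disc satisfies $1-|P|\le C(\ell_j^2+|P-v_j|^2)$. For large $j$, it follows that $\Omega$ contains a disc of fixed radius, centered on $[0,v_j]$, at distance at most $C\ell_j^2$ from $v_j$. Comparing $T$ with the solution of the same problem on that disc gives $f\ge c\ell_j$ on the bisector of the angle of $\Omega$ within $\mathcal A_j$. Since $f$ vanishes on the edges,
$$\int_{\mathcal A_j}|\partial_\varphi f|^p\,d\mathfrak m\ge c\,\ell_j^{p+2}.\tag{5.2}$$

Suppose that (5.1) holds. Write $\beta=\beta_j$. For small $\varepsilon>0$ and $\tau\in[0,\varepsilon]$, take $x_0,\dots,x_3\in\mathcal A_j$ with the same radius $r$ and with angles
$$\varphi,\qquad\varphi+\varepsilon,\qquad\varphi+\beta+\tau,\qquad\varphi+\beta+\tau-2\varepsilon.$$
The law of cosines gives
$$\frac{\Sigma}{2r^2}=2-\cos\varepsilon-\cos2\varepsilon-\cos(\beta-\tau)-\cos(\beta+\tau-3\varepsilon)+\cos(\beta+\tau-2\varepsilon)+\cos(\beta+\tau-\varepsilon).$$
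At $\tau=0$, this equals $(\frac52+2\cos\beta)\varepsilon^2+O(\varepsilon^3)$, which is positive. At $\tau=\varepsilon$, it equals $-2\varepsilon\sin\beta+O(\varepsilon^2)$, which is negative. We may therefore choose $\tau$, independently of $r$ and $\varphi$, so that $\Sigma=0$. The coefficient in (5.1) is then at most $12r^2\varepsilon$.

Rotations preserve the measure on $\mathcal A_j$. Divide (5.1) by $\varepsilon$, take $L^p(\mathcal A_j)$ norms, and let $\varepsilon\to0$. We get
$$\|\partial_\varphi f\|_{L^p(\mathcal A_j)}\le\big\|\partial_\varphi f+2\,\partial_\varphi f(\cdot+\beta)\big\|_{L^p(\mathcal A_j)}\le C\ell_j^2\,\|G\|_{L^p(\mathcal A_j)},$$
with $C$ independent of $j$. Together with (5.2), this yields
$$\|G\|_p^p\ge c\sum_{j\ \text{large}}\ell_j^{2-p}=\infty,$$
a contradiction.

(ii) This is the familiar behavior of harmonic functions at cone points; compare [DZ]. Choose $j$ such that $a=\pi/\beta_j$ satisfies $p(2-a)\ge2$. Multiply the harmonic function $r^a\cos(a\varphi)$ by a smooth radial cut-off function. The resulting $f$ has bounded Laplacian, while $|\operatorname{Hess}f|\simeq r^{a-2}$ near $v_j$ is not in $L^p$. By Theorem 1.2, $Sf\notin L^p$. Condition (c) would give $Sf\le C\,\mathsf Mg\in L^p$, so it fails. ∎
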